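\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hD}{\widehat D}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Bispectral duality by rank and nullity]{The Mukhin--Tarasov--Varchenko differential--difference duality by rank and nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukhin, Tarasov and Varchenko proved that two integral transforms give mutually inverse bijections between non-degenerate spaces of quasi-polynomials and of quasi-exponentials. The bijections exchange degrees with exponents, and a differential operator with a difference operator. We give a short self-contained proof. The two operators are transposes of each other, and the duality follows from the rank--nullity theorem. The integral formulas then follow by variation of constants. The same proof covers the special spaces used in the Bethe ansatz.
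\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
The duality in question is the main result of Mukhin, Tarasov and Varchenko \cite[Theorems 4.1 and 4.2]{MTV}; we use the numbering of the arXiv version. It is an analogue of Wilson's bispectral involution \cite{W}, whose integral form was found in \cite{MTV0}.

Haine, Horozov and Iliev \cite{HHI} describe a related correspondence of wave functions by Darboux transformations and Calogero--Moser matrices. Eremenko and Tarasov \cite{ET} rederive the transforms for second order Fuchsian equations with three non-apparent singularities. Uvarov \cite{U} recalls the bijection from \cite{MTV} and applies it. Feigin, Rybnikov and Uvarov \cite{FRU} use Yangians to prove the corresponding duality of the trigonometric Gaudin and XXX Bethe algebras. To my knowledge, the original proof is the only one of the full statement.

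That proof reads the degrees and exponents of the dual space off the integrals. It therefore needs detailed information about the integrands, especially on the difference side. It uses:
\begin{itemize}
\item the frame of a space of quasi-exponentials, and divisibility theorems for discrete Wronskians of all sizes (Lemma 3.2, Theorem 3.3, Lemma 3.7);
\item an analysis of the poles of the conjugate space, with a genericity argument and two cases for the non-vanishing of residues (Lemmas 3.12 and 3.13);
\item the formal conjugate operators (Lemma 2.5, Theorem 3.14);
\item asymptotics of both conjugate spaces, with deformation of contours (Sections 4.3 and 4.4).
\end{itemize}

\subsection*{What is new}
The contribution of this paper is a proof that needs none of these four items. We obtain the bijection, with all its degrees and exponents, before introducing any integral. Solutions of each operator are linear functionals on the cokernel of the other. Hence one rank--nullity lemma gives both directions at once (Section~\ref{s:core}). It remains to check the shape of the two operators (Section~\ref{s:ops}), and to see that the integrals span the kernels already found (Section~\ref{s:int}). The same argument proves the special transforms \cite[Theorems 5.1 and 5.2]{MTV}, whose proofs are omitted there as similar.

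No result of the papers above is assumed, but some ideas are borrowed. Viewing quasi-exponentials as functionals supported at a point follows Wilson \cite{W}. Lemma~\ref{l:tri} is the usual truncation argument for an index, as in Malgrange \cite{Mal}. From \cite{MTV} we keep the order counts for ordinary Wronskians and, in Step 2 of Lemma~\ref{l:U}, a sharpened form of the count of zeros in their Lemmas 3.6 and 3.9.

\section{The theorem}

Write $\N=\{0,1,\dots\}$, $\theta=x\,d/dx$ and $(\tau g)(u)=g(u+1)$. For a finite set $Z=\{k_1<\dots<k_r\}\subset\N$ and an integer $d\ge0$, put
\[
[d;Z]=\{0,\dots,d-1\}\cup(d+Z),\qquad w(Z)=\sum_{j=1}^r(k_j+1-j).
\]
Any condition involving $[d;Z]$ includes the requirement $d\geq 0$.

The \emph{exponents} of a space of functions at a point are the orders of vanishing there of its nonzero elements. Its \emph{discrete exponents} at $\mu$ are the numbers $\min\{k\in\N: g(\mu+k)\ne0\}$, for nonzero $g$ in the space.

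A \emph{datum} $\dd$ consists of
\begin{itemize}
\item numbers $\la_1,\dots,\la_n\in\C$, distinct modulo $\Z$;
\item distinct numbers $z_1,\dots,z_m\in\C^*$, with fixed logarithms;
\item nonempty finite sets $\bn_1,\dots,\bn_n,\bm_1,\dots,\bm_m\subset\N$.
\end{itemize}
Put $N_i=|\bn_i|$, $M_a=|\bm_a|$, $N=\sum N_i$, $M=\sum M_a$. We require
\begin{equation}\label{e:edge}
N_i\le M\ \text{ if }0\in\bn_i,\qquad M_a\le N\ \text{ if }0\in\bm_a .
\end{equation}
This is automatic in the two cases treated in \cite{MTV}: \emph{positive} data, where none of the sets contains $0$, and \emph{special} data, where all the sets are singletons and $n,m>1$.

A \emph{space of quasi-polynomials of type $\dd$} is a space $V=\bigoplus_i V_i$, with $V_i\subset x^{\la_i}\C[x]$, such that
\begin{enumerate}
\item[(V1)] the space $x^{-\la_i}V_i$ has set of degrees $\bn_i$, and exponents $0,\dots,N_i-1$ at $0$;
\item[(V2)] $V$ has exponents $[N-M_a;\bm_a]$ at $z_a$, and $0,\dots,N-1$ at all other points of $\C^*$.
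\end{enumerate}
A \emph{space of quasi-exponentials of type $\dd$} is a space $U=\bigoplus_a U_a$, with $U_a\subset z_a^u\C[u]$, such that
\begin{enumerate}
\item[(U1)] the space $z_a^{-u}U_a$ has set of degrees $\bm_a$;
\item[(U2)] $U$ has discrete exponents $[M-N_i;\bn_i]$ at $\la_i+N_i$;
\item[(U3)] $\sum_i w(\bn_i)=\sum_a w(\bm_a)$.
\end{enumerate}

We use freely the standard linear independence of the functions $x^\rho(\log x)^k$, and of the functions $z_a^uu^k$ restricted to any set $\mu+\N$. By Gaussian elimination, the number of degrees, exponents or discrete exponents of each of our spaces equals its dimension. Thus $\dim V=N$ and $\dim U=M$.

Let $\Wr$ denote the Wronskian, and let $\Cas(y_1,\dots,y_r)=\det\bigl(y_s(u+l)\bigr)_{1\le s\le r,\,0\le l<r}$. Choose bases $v_1,\dots,v_N$ of $V$ and $g_1,\dots,g_M$ of $U$. Put $\Wr_V=\Wr(v_1,\dots,v_N)$ and $\Cas_U=\Cas(g_1,\dots,g_M)$. Both are nonzero. For $\Wr_V$ this is classical. If $\Cas_U$ were zero, $U$ would satisfy a nonzero recurrence of order less than $M$ with polynomial coefficients, and its restriction to the large integers would have dimension less than $M$. Define
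\begin{gather*}
A(x)=\prod_a(x-z_a)^{M_a},\qquad B(u)=\prod_i\prod_{k\in\bn_i}(u-\la_i-k),\\
D_Vy=x^NA(x)\,\frac{\Wr(v_1,\dots,v_N,y)}{\Wr_V},\qquad
D_Uy=B(u)\,\frac{\Cas(g_1,\dots,g_M,y)}{\Cas_U}.
\end{gather*}
These are the unique operators of the forms $A(x)\theta^N+\cdots$ and $B(u)\tau^M+\dots+C(u)$ that annihilate $V$ and $U$; this defines $C$. Their coefficients are rational, as one sees by removing the factors $x^{\la_i}$ and $z_a^u$ from the rows. The \emph{regularized conjugate spaces} are
\[
V^\dagger=\operatorname{span}\Bigl\{\frac{\Wr(y_1,\dots,y_{N-1})}{x^NA\,\Wr_V}:y_s\in V\Bigr\},\qquad
U^\ddagger=\operatorname{span}\Bigl\{\frac{\tau\Cas(y_1,\dots,y_{M-1})}{C\,\Cas_U}:y_s\in U\Bigr\}.
\]
Let $\gamma_a$ be a small circle around $z_a$, on which $x^u$ is defined using the fixed value of $\log z_a$. Let $\Gamma_i$ be a simple closed curve with the set $S_i=\{\la_i,\la_i+1,\dots,\la_i+\max\bn_i\}$ inside and the other sets $S_j$ outside. All curves run counterclockwise.

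The \emph{regularized fundamental operator} of $V$ or $U$ is the annihilating operator of order $N$ in $\theta$, or $M$ in $\tau$, that has polynomial coefficients and a monic leading coefficient of least degree. Let $\dd$ be positive. As in \cite{MTV}, $V$ is \emph{non-degenerate} if it contains no $x^{\la_i+k}$ with $k\in\bn_i$. The space $U$ is \emph{non-degenerate} if the leading coefficient of its regularized fundamental operator has degree $N$.

\begin{theorem}\label{t:main}
Fix a datum $\dd$.
\begin{enumerate}
\item[(a)] For each $V$ of type $\dd$ there is exactly one $U$ of type $\dd$, and for each $U$ exactly one $V$, such that
\[
D_V=\sum_{k=0}^M\sum_{l=0}^N c_{kl}\,x^k\theta^l,\qquad
D_U=\sum_{k=0}^M\sum_{l=0}^N c_{kl}\,u^l\tau^k
\]
with the same constants $c_{kl}$.
\item[(b)] For such a pair,
\[
U_a=\Bigl\{\int_{\gamma_a}x^uf(x)\,dx: f\in V^\dagger\Bigr\},\qquad
V_i=\Bigl\{\int_{\Gamma_i}x^uf(u)\,du: f\in U^\ddagger\Bigr\}.
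\]
\item[(c)] If $\dd$ is positive, then $V$ is non-degenerate if and only if $U$ is. In that case $D_V$ and $D_U$ are the regularized fundamental operators.
\end{enumerate}
\end{theorem}

For positive data this contains Theorems 4.1 and 4.2 of \cite{MTV}, and the fact that the two transforms are mutually inverse. (The point called $\la_i$ in their Theorem 4.2 is our $\la_i+N_i$.) For special data it gives their Theorems 5.1 and 5.2.

\section{Rank and nullity}\label{s:core}

Let $X$ and $Y$ be vector spaces with bases $(e_k)_{k\in\N}$ and $(e'_k)_{k\in\N}$. The \emph{degree} of a nonzero vector is the largest index occurring in it. The \emph{order} of a nonzero functional $\phi\in Y^*$ is the least $k$ with $\phi(e'_k)\ne0$.

\begin{lemma}\label{l:tri}
Let $d\ge0$, and let $T:X\to Y$ be a linear map with
\[
Te_k=\chi(k)\,e'_{k+d}+\text{terms of lower degree}.
\]
Suppose that $Z=\{k\in\N:\chi(k)=0\}$ is finite. Then the degrees in $\ker T$ lie in $Z$, the orders in $\ker T^*$ lie in $[d;Z]$, and $\dim\ker T^*=d+\dim\ker T$.
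\end{lemma}

\begin{proof}
If a vector of degree $k$ is killed by $T$, its top term shows that $\chi(k)=0$. If $\phi\in\ker T^*$ has order $k+d$ with $k\ge0$, then $0=\phi(Te_k)=\chi(k)\phi(e'_{k+d})$, so again $\chi(k)=0$.

For large $L$, the map $T$ induces a bijection $X/X_{<L}\to Y/Y_{<L+d}$, where the subscripts bound the degree. So $T$ has the same kernel and cokernel as its restriction $X_{<L}\to Y_{<L+d}$. Apply rank--nullity to this restriction, and use $\ker T^*=(\operatorname{coker}T)^*$.
\end{proof}

To a polynomial $P(x,u)=\sum_lE_l(x)u^l=\sum_lF_l(u)x^l$ attach the operators
\[
D=\sum_lE_l(x)\theta^l,\qquad \hD=\sum_lu^lE_l(\tau)=\sum_lF_l(u)\tau^l .
\]
They are related as in Theorem~\ref{t:main}(a), and
\begin{equation}\label{e:symbol}
D\,x^u=P(x,u)\,x^u=\hD\,x^u .
\end{equation}
They are transposes of each other for the following two pairings.

First, pair a function $g(u)$ with finite sums of powers of $x$ by $\langle g,x^s\rangle=g(s)$. Then \eqref{e:symbol} gives $\langle g,Dx^s\rangle=(\hD g)(s)$.

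Second, pair $g=z_a^uq(u)\in z_a^u\C[u]$ with $v\in\C[[x-z_a]]$ by $\langle g,v\rangle=(q(\theta)v)(z_a)$. We have $\langle ug,v\rangle=\langle g,\theta v\rangle$. Since $q(\theta)x=xq(\theta+1)$, we also have $\langle\tau g,v\rangle=\langle g,xv\rangle$. Hence $\langle\hD g,v\rangle=\langle g,Dv\rangle$. Moreover,
\begin{equation}\label{e:pair}
\langle z_a^uu^k,(x-z_a)^p\rangle\ \text{ is zero for $p>k$ and nonzero for $p=k$.}
\end{equation}
So this pairing identifies $\C[[x-z_a]]$ with the dual of $z_a^u\C[u]$, and the order of a functional is its order of vanishing at $z_a$.

Call $P$ \emph{adapted} to $\dd$ if, for all $i$ and $a$, we have $N_i\le M$, $M_a\le N$, and
\begin{enumerate}
\item[(P1)] $\deg_uP=N$, $E_N=A$, $\deg_xP=M$, $F_M=B$;
\item[(P2)] $D$ maps $x^{\la_i}\C[x]$ into $x^{\la_i+N_i}\C[x]$;
\item[(P3)] for $k\in\N$, the degree of $z_a^{-u}\hD(z_a^uu^k)$ is at most $k+N-M_a$, and it is smaller exactly when $k\in\bm_a$.
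\end{enumerate}
Let $V_i^P$ be the kernel of $D$ on $x^{\la_i}\C[x]$, and let $U_a^P$ be the kernel of $\hD$ on $z_a^u\C[u]$. Put $V^P=\bigoplus V_i^P$ and $U^P=\bigoplus U_a^P$.

\begin{proposition}\label{p:core}
Let $P$ be adapted. Then $\dim V^P\le N$ and $\dim U^P\le M$. If one of these is an equality, then so is the other, $V^P$ satisfies {\rm(V1), (V2)}, and $U^P$ satisfies {\rm(U1), (U2)}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:tri} to $D:x^{\la_i}\C[x]\to x^{\la_i+N_i}\C[x]$. Here $d=M-N_i$ and $\chi(k)=B(\la_i+k)$, so $Z=\bn_i$. The first pairing embeds $U^P$ in the kernel of the transpose. So the degrees of $x^{-\la_i}V_i^P$ lie in $\bn_i$, the discrete exponents of $U^P$ at $\la_i+N_i$ lie in $[M-N_i;\bn_i]$, and
\[
\dim U^P-M\ \le\ \dim V_i^P-N_i\ \le\ 0 .
\]
Now apply the lemma to $\hD:z_a^u\C[u]\to z_a^u\C[u]$. Here $d=N-M_a$ and $Z=\bm_a$. The second pairing embeds $V^P$ in the kernel of the transpose. So the degrees of $z_a^{-u}U_a^P$ lie in $\bm_a$, the exponents of $V^P$ at $z_a$ lie in $[N-M_a;\bm_a]$, and
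\[
\dim V^P-N\ \le\ \dim U_a^P-M_a\ \le\ 0 .
\]
These inequalities show that $\dim V^P=N$ if and only if $\dim U^P=M$. In that case all four inclusions are equalities, by counting.

At the other points of $\C^*$ the leading coefficient of $D$ is nonzero, so the exponents there are $0,\dots,N-1$. It remains to consider $x=0$. The polynomial $F_0$ has leading term $A(0)u^N$. By (P2) it vanishes at $\la_i+k$ for $0\le k<N_i$. Thus
\begin{equation}\label{e:C}
F_0(u)=A(0)\prod_i\prod_{k=0}^{N_i-1}(u-\la_i-k).
\end{equation}
If $x^\rho$ is the lowest power in a nonzero element of $V_i^P$, then $F_0(\rho)=0$. Since $\dim V_i^P=N_i$, this completes (V1).
\end{proof}

\section{The fundamental operators are adapted}\label{s:ops}

\begin{lemma}\label{l:V}
If $V$ has type $\dd$, then {\rm(U3)} holds, and $D_V=D$ for an adapted $P$.
\end{lemma}

\begin{proof}
Work near a point $z\in\C$ with $t=x-z$, or near $\infty$ with $t=x$. Write $y\sim t^e$ if $t^{-e}y$ is holomorphic at the point, with value $1$. If $y_s\sim t^{e_s}$, the Vandermonde determinant gives
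\begin{equation}\label{e:Wr}
\Wr(y_1,\dots,y_r)=t^{\,\sum e_s-\binom r2}\Bigl(\prod_{s<s'}(e_{s'}-e_s)+o(1)\Bigr).
\end{equation}
At each point $V$ has a basis $v_s\sim t^{e_s}$ with distinct $e_s$, given by (V1) and (V2). Hence
\begin{equation}\label{e:lead}
D_Vy=x^NA(x)\,t^{e-N}\Bigl(\prod_{s=1}^N(e-e_s)+o(1)\Bigr)\qquad\text{if }y\sim t^e .
\end{equation}

The function $\Wr_V$ is a power of $x$ times a polynomial with nonzero constant term. By \eqref{e:Wr} at $0$ and $\infty$, this polynomial has degree $\sum w(\bn_i)$. By \eqref{e:Wr} on $\C^*$, it has $\sum w(\bm_a)$ zeros. This proves (U3).

(P1). Put $P=x^{-u}D_Vx^u$. It is rational in $x$ and polynomial in $u$, with leading term $A(x)u^N$. By \eqref{e:lead} it is regular at $x=0$, and $x^{-M}P\to B(u)$ as $x\to\infty$. Let $z\in\C^*$ and $r=\ord_zA$. By (V2), any function $y$ holomorphic at $z$ is congruent modulo $V$ to one vanishing to order at least $N-r$. So $D_Vy$ is holomorphic at $z$, by \eqref{e:lead}. Taking $y=x^u$ shows that $P$ has no pole at $z$. Thus $P$ is a polynomial satisfying (P1), and $D=D_V$.

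(P2). By (V1), $x^{\la_i}\C[x]=V_i\oplus x^{\la_i+N_i}\C[x]$. The operator $D$ kills the first summand and preserves the second.

(P3). Put $d=N-M_a$, which is nonnegative by (V2), and $t=x-z_a$. By \eqref{e:lead}, $Dt^p$ has order at least $p-d$, and the order is larger exactly when $p\in[d;\bm_a]$. So
\[
\langle\hD(z_a^uu^k),t^p\rangle=\langle z_a^uu^k,Dt^p\rangle
\]
vanishes for $p>k+d$, and it vanishes for $p=k+d$ exactly when $k\in\bm_a$. By \eqref{e:pair}, this is (P3).

Finally, if $0\notin\bn_i$, then $Dx^{\la_i}$ contains the nonzero term $B(\la_i)x^{\la_i+M}$, so (P2) gives $N_i\le M$. If $0\in\bn_i$, use \eqref{e:edge}.
\end{proof}

\begin{lemma}\label{l:U}
If $U$ has type $\dd$, then $D_U=\hD$ for an adapted $P$.
\end{lemma}

\begin{proof}
Let $G$ be the matrix $\bigl(g_s(u+l)\bigr)$, with rows $1\le s\le M$ and columns $0\le l\le M$. Let $W_l$ be its minor omitting column $l$. Then $W_M=\Cas_U$, and
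\[
D_U=\sum_{l=0}^MF_l\tau^l,\qquad F_l=(-1)^{M-l}B\,W_l/W_M .
\]
A change of basis of $U$ multiplies all the $W_l$ by the same constant.

\emph{Step 1: $W_M$ has at most $\sum w(\bm_a)$ zeros, counted with multiplicity.}
Use a basis $z_a^uq_{ab}(u)$ with the degrees given by (U1). Expand $W_M$ along the blocks of rows belonging to the $U_a$. Each minor of the $a$th block is a constant times $z_a^{M_au}\det\bigl(q_{ab}(u_c)\bigr)_{b,c}$, evaluated at points $u_c=u+l_c$. As a polynomial in the $u_c$, this determinant is alternating. So it is $\prod_{c<c'}(u_{c'}-u_c)$ times a polynomial of degree at most $w(\bm_a)$. The first factor is constant at $u_c=u+l_c$. Hence $W_M$ is an exponential times a polynomial of degree at most $\sum w(\bm_a)$.

\emph{Step 2: the $F_l$ are polynomials, and {\rm(P2)} holds.}
Fix $i$. By (U2), $U$ has a basis that contains, for each $j\in\bn_i$, a separate element vanishing at $\la_i+p$ for all integers $p$ with $N_i\le p<M+j$. For $k\in\N$ put
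\[
\alpha_k=|\{j\in\bn_i:j\ge k\}|,\qquad \beta_k=\max(N_i-k,0).
\]
At $u=\la_i+k$, the matrix of $W_M$ has $\alpha_k$ rows that vanish outside the columns $l<\beta_k$. The matrix $G$ has $\alpha_{k+1}$ such rows.

If $\alpha$ rows of a square holomorphic matrix vanish at a point outside $\beta$ columns, then each term of its determinant has at least $\alpha-\beta$ factors vanishing there. Thus $\ord_{\la_i+k}W_M\ge\alpha_k-\beta_k$. Now
\[
\sum_{k\geq0}(\alpha_k-\beta_k)=\sum_{j\in\bn_i}(j+1)-\binom{N_i+1}2=w(\bn_i).
\]
Sum over $i$, and compare with Step 1 using (U3). It follows that all these lower bounds are equalities, and that $W_M$ has no zeros outside the sets $\la_i+\N$. At $\la_i+k$ we therefore have
\[
\ord W_M=\alpha_k-\beta_k,\qquad \ord B=\alpha_k-\alpha_{k+1},\qquad \ord W_l\ge\alpha_{k+1}-\beta_k .
\]
So the rational functions $F_l$ have no poles. Put $P=\sum F_l(u)x^l$; then $\hD=D_U$.

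If $k+l<N_i$, then $W_l$ omits one of the first $\beta_k$ columns, and the last bound improves by one. Hence $F_l(\la_i+k)=0$. Since $Dx^{\la_i+k}=\sum_lF_l(\la_i+k)x^{\la_i+k+l}$, this is (P2).

\emph{Step 3: {\rm(P1)} and {\rm(P3)} hold.}
We know that $\deg_xP=M$ and $F_M=B$. Let $N'=\deg_uP$ and fix $a$. For $E_l\ne0$ put $\nu_l=\ord_{z_a}E_l$, and let $d=\max_l(l-\nu_l)$. The operator $\tau-z_a$ sends $z_a^uq(u)$ to $z_a^{u+1}\bigl(q(u+1)-q(u)\bigr)$. Since $\hD=\sum u^lE_l(\tau)$, it follows that
\[
\hD(z_a^uu^k)=z_a^u\bigl(\chi(k)u^{k+d}+\text{lower terms}\bigr),\qquad
\chi(k)=\sum_{l:\ l-\nu_l=d}\kappa_l\binom{k}{\nu_l},
\]
with nonzero constants $\kappa_l$. The summands have distinct degrees $l-d$ in $k$, so $\chi\ne0$. Since $\hD$ kills $U_a$, the polynomial $\chi$ vanishes on $\bm_a$. Hence
\[
M_a\le\deg\chi\le N'-d\le\ord_{z_a}E_{N'} .
\]
But $\deg E_{N'}\le M=\sum M_a$. So equality holds throughout for every $a$, and $E_{N'}$ is a nonzero constant multiple of $A$. In particular, $x^Mu^{N'}$ occurs in $P$. Since $F_M=B$, this forces $N'=N$ and $E_N=A$, which proves (P1). Also $d=N-M_a$ and the zero set of $\chi$ is $\bm_a$, which proves (P3).

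Finally, $N_i\le M$ by (U2). If $M_a>N$, then $d<0$, so all $\nu_l$ are positive and $\chi(0)=0$. Then $0\in\bm_a$, contrary to \eqref{e:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and (c)]
Given $V$, take $P$ from Lemma~\ref{l:V}. Then $V\subset V^P$. By Proposition~\ref{p:core} and (U3), $V=V^P$ and $U=U^P$ has type $\dd$. The operator $\hD$ kills $U$ and has leading term $B\tau^M$, so $\hD=D_U$. Any space of type $\dd$ with this operator lies in $U^P$, and so equals it. Given $U$, the same argument with Lemma~\ref{l:U} yields $U=U^P$ and the unique partner $V=V^P$. This proves (a).

The regularized fundamental operator of $U$ is $D_U$ divided by the greatest common divisor of the $F_l$. So $U$ is non-degenerate exactly when the $F_l$ have no common root, and then this operator is $D_U$. By \eqref{e:symbol}, $\rho$ is a common root exactly when $D_Vx^\rho=0$, that is, when $x^\rho\in V$. Any such $\rho$ is a root of $B$, so it has the form $\la_i+k$ with $k\in\bn_i$. Thus the two non-degeneracy conditions agree.

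Likewise, a common root of the $E_l$ would be some $z_a$, and \eqref{e:symbol} would give $z_a^u\in U_a$. This is impossible for positive $\dd$. So $D_V$ is the regularized fundamental operator of $V$, and (c) is proved.
\end{proof}

\section{The integral formulas}\label{s:int}

We prove Theorem~\ref{t:main}(b). Let $V=V^P$ and $U=U^P$ be a pair as in (a). Both formulas come from variation of constants applied to $y=x^u$.

\subsection*{The first formula}
Near $z_a$, define meromorphic functions $f_s$ and $c_s$ of $x$ by
\[
\sum_sf_s\,v_s^{(l)}=\frac{\delta_{l,N-1}}{x^NA},\qquad \sum_sc_s\,v_s^{(l)}=y^{(l)}\qquad(0\le l<N).
\]
By Cramer's rule the $f_s$ span $V^\dagger$. Differentiating the second system gives $\sum_sc_s'v_s^{(l)}=\delta_{l,N-1}\,Dy/(x^NA)$. Hence $c_s'=f_s\,Dy$, and by \eqref{e:symbol},
\[
\hD\int_{\gamma_a}x^uf_s\,dx=\int_{\gamma_a}c_s'\,dx=0 .
\]
Now $x^u=\sum_k\binom uk z_a^{u-k}(x-z_a)^k$. So the integral of $x^uf_s$ is $z_a^u$ times a polynomial, and it lies in $U_a$. The polynomial has degree $k$ if $f_s$ has a pole of order $k+1$.

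Choose the $v_s$ with distinct orders $e_s$ at $z_a$. By \eqref{e:Wr}, $f_s$ has order $N-1-e_s-M_a$. For $e_s=N-M_a+k$ with $k\in\bm_a$, this is $-k-1$. So every degree in $\bm_a$ occurs, and the integrals fill $U_a$.

\subsection*{The second formula}
Define meromorphic functions $f_s$ and $c_s$ of $u$ by
\begin{equation}\label{e:dual}
\sum_sf_s(u)g_s(u+l)=\frac{\delta_{l,0}}{C(u)},\qquad \sum_sc_s(u)g_s(u+l)=y(u+l)\qquad(0\le l<M).
\end{equation}
By Cramer's rule they have finitely many poles, and the $f_s$ span $U^\ddagger$. Fix a generic $u$. The function $h=y-\sum_sc_s(u+1)g_s$ vanishes at $u+1,\dots,u+M$, so $(\hD y)(u)=(\hD h)(u)=C(u)h(u)$. For $0\le l<M$ we get
\[
\sum_s\bigl(c_s(u)-c_s(u+1)\bigr)g_s(u+l)=h(u+l)=\delta_{l,0}\,\frac{(\hD y)(u)}{C(u)} .
\]
Hence $f_s(u)\,(\hD y)(u)=c_s(u)-c_s(u+1)$.

For a coset $\Lambda\in\C/\Z$, put $R_\Lambda f=\sum_{\rho\in\Lambda}\Res_{u=\rho}x^uf(u)$. By \eqref{e:symbol},
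\[
D(R_\Lambda f_s)=\sum_{\rho\in\Lambda}\Res_{u=\rho}\bigl(c_s(u)-c_s(u+1)\bigr)=0,
\]
because the sum telescopes. Since $D$ has order $N=\dim V$, it follows that $R_\Lambda f_s\in V$.

A pole of $f_s$ of order $r$ at $\rho$ contributes $x^\rho$ times a polynomial of degree $r-1$ in $\log x$. Elements of $V$ contain no logarithms, and contain only powers $x^\rho$ with $\rho\in\bigcup S_i$. So all poles of $f_s$ are simple and lie in $\bigcup S_i$. Therefore
\[
\frac1{2\pi\sqrt{-1}}\int_{\Gamma_i}x^uf_s\,du=\sum_{k\ge0}r_{ks}\,x^{\la_i+k}\in V_i,\qquad r_{ks}=\Res_{u=\la_i+k}f_s .
\]

It remains to show that these functions span $V_i$. Let $0\le k\le k'<N_i$. By \eqref{e:C}, $C=F_0$ has a simple zero at $\la_i+k$. Take the residue there in the first equation of \eqref{e:dual}, with $l=k'-k<M$:
\[
\sum_sr_{ks}\,g_s(\la_i+k')=\frac{\delta_{k,k'}}{C'(\la_i+k)} .
\]
So the $N_i\times N_i$ matrix $\bigl(\sum_sr_{ks}\,g_s(\la_i+k')\bigr)_{k,k'}$ is triangular with nonzero diagonal. Hence $(r_{ks})$ has rank at least $N_i=\dim V_i$, and the integrals fill $V_i$. This completes the proof of Theorem~\ref{t:main}. \qed

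\begin{thebibliography}{MTV0}

\bibitem[ET]{ET} A. Eremenko and V. Tarasov, \emph{Fuchsian equations with three non-apparent singularities}, SIGMA \textbf{14} (2018), 058; arXiv:1801.08529.

\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov and F. Uvarov, \emph{$(\mathfrak{gl}_n,\mathfrak{gl}_m)$-duality and Olshanski homomorphism}, arXiv:2602.18275 (2026).

\bibitem[HHI]{HHI} L. Haine, E. Horozov and P. Iliev, \emph{Trigonometric Darboux transformations and Calogero--Moser matrices}, arXiv:0807.2888 (2008).

\bibitem[Mal]{Mal} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. (2) \textbf{20} (1974), 147--176.

\bibitem[MTV0]{MTV0} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities}, arXiv:math/0510364 (2005).

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, discrete versus differential}, Adv. Math. \textbf{218} (2008), 216--265; arXiv:math/0605172.

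\bibitem[U]{U} F. Uvarov, \emph{Difference operators and duality for trigonometric Gaudin and dynamical Hamiltonians}, SIGMA \textbf{18} (2022), 081; arXiv:2202.06405.

\bibitem[W]{W} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\end{thebibliography}

\end{document}
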